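\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\bf The Minimal Breaking of Subnuclear Democracy\\
\bigskip
and the\\
\bigskip
Size of CP Violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}
\begin{center}
{\bf Abstract}
\end{center}
It is shown that nearly democratic Hermitian quark mass matrices can describe the observed masses and mixing angles only if at least seven of their eighteen entries depart from democracy. For positive matrices the pattern with seven entries is unique, apart from the position of the $u$--quark mass term. It has nine parameters and implies a sum rule for the CP--violating phase. The solution in the first quadrant is $\delta=65.5^\circ\pm1.3^\circ$ or $64.2^\circ\pm1.3^\circ$, depending on that position. The observed value is $65.3^\circ\pm1.3^\circ$.

\newpage
\noindent
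The standard model accommodates six quark masses, three mixing angles and one phase, but it provides no relation among them. One way to search for such relations is to start from a symmetry suggested by the spectrum and to ask how little it has to be broken.

The dominance of $t$ and $b$ suggests the ``democratic'' symmetry $S(3)_L\times S(3)_R$.$^{1)}$ In its eigenbasis $e_1,e_2,e_3$ the mass matrices are
\begin{equation}
(M_q)_{ij}=\lambda_q\,(1+\varepsilon^q_{ij}),\qquad q=u,d,
\end{equation}
where the $\varepsilon^q_{ij}$ describe the breaking. Fritzsch and Holtmannsp\"otter$^{2)}$ kept only $\varepsilon^q_{33}$ and suggested a second diagonal term for the first family. For opposite signs in the two sectors their result is, to lowest order,
\begin{equation}
|V_{cb}|\cong\frac1{\sqrt2}\left(\frac{m_s}{m_b}+\frac{m_c}{m_t}\right).
\end{equation}
With present quark masses this gives $0.016$ instead of $0.042$. Xing, Yang and Zhou$^{3)}$ met the same difficulty with three diagonal terms. They called for a systematic analysis of the non--diagonal patterns.

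Realistic democratic matrices have been obtained by changing many more entries. The reconstruction of Fritzsch, Xing and Zhang$^{4)}$ uses all ten observables as input. So does the recent scheme of ref.~(5), which changes the twelve off--diagonal entries. Pure phase breaking$^{6)}$ has been mapped numerically.$^{7)}$ Closest to the present work is the Hermitian ansatz of ref.~(8), in the form studied by Sogami, Nishida, Tanaka and Shinohara.$^{9)}$ It also changes twelve entries, but has only nine parameters and leads to an approximate sum rule. With the data below, their expression for the Jarlskog invariant (the first form of their eq.~(40)) gives $2.45\cdot10^{-5}$, whereas $(3.09\pm0.07)\cdot10^{-5}$ is observed.

Here we shall not postulate a pattern. We determine the one with the fewest broken entries, using only the masses and the three mixing angles. The phase can then be calculated.

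\bigskip
\noindent
We take the matrices (1) to be Hermitian, with $\lambda_q>0$ and $|\varepsilon^q_{ij}|\le\frac12$. Let $n_q$ be the number of non--vanishing $\varepsilon^q_{ij}$. An off--diagonal pair counts twice, so $n_q$ is also the number of real breaking parameters.

As input we use the Yukawa couplings and mixing parameters at the scale $M_Z$:$^{10)}$
\begin{equation}
\begin{aligned}
y_u&=7.04(15)\cdot10^{-6},& y_c&=3.56(6)\cdot10^{-3},& y_t&=0.967(4),\\
y_d&=1.54(2)\cdot10^{-5},& y_s&=3.06(4)\cdot10^{-4},& y_b&=1.630(9)\cdot10^{-2},\\
s_{12}&=0.2251(8),& s_{23}&=0.04193(41),& s_{13}&=0.00370(8).
\end{aligned}
\end{equation}
To select the pattern we need only that no mass vanishes and that
\begin{equation}
\begin{gathered}
0.0182\le\frac{m_s}{m_b}\le0.0193,\quad \frac{m_d}{m_s}\le0.053,\quad
\frac{m_c}{m_t}\le0.0039,\quad\frac{m_u}{m_c}\le0.0022,\\
0.222\le|V_{us}|\le0.228,\qquad 0.0405\le|V_{cb}|\le0.0435,\\
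0.00345\le|V_{ub}|\le0.0040 .
\end{gathered}
\end{equation}
These limits lie about two or more standard deviations from the central values. For every value of the phase, unitarity then gives
\begin{equation}
\begin{gathered}
|V_{ud}|\ge0.9736,\qquad |V_{cd}|\le0.2282,\qquad \arccos|V_{tb}|\le0.0437,\\
0.00509\le|V_{td}|\le0.0139,\qquad 0.0385\le|V_{ts}|\le0.0434 .
\end{gathered}
\end{equation}
Under these assumptions we shall prove two statements.

\medskip
\noindent
A) One has $n_u+n_d\ge7$, whatever the signs of the mass eigenvalues.

\medskip
\noindent
B) If all eigenvalues are positive and $n_u+n_d=7$, then, up to a common permutation of the $e_i$,
\begin{equation}
M_u=\lambda_u\begin{pmatrix}1&1&1\\1&1+\varepsilon'&1\\1&1&1+\varepsilon\end{pmatrix},\quad
M_d=\lambda_d\begin{pmatrix}1&1&1+z_1\\1&1+a&1+z_2\\1+z_1^*&1+z_2^*&1\end{pmatrix},
\end{equation}
or the same with the smaller term $\varepsilon'$ moved to the (1,1) entry of $M_u$.

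\bigskip
\noindent
First we study a single matrix $M$ with eigenvalues $|m_1|<|m_2|<|m_3|$. Since the trace is positive, $m_3>0$. Put $r=|m_2/m_3|$ and $\rho=|m_1/m_2|$, and write
\[
M=m_3\,(hh^\dagger+R),\qquad Rh=0,\qquad\|R\|=r,
\]
where $h$ is the normalized heavy eigenvector. We introduce
\[
f=\frac{e_1+e_2+e_3}{\sqrt3},\qquad x_{ik}=\frac{e_k-e_i}{\sqrt2},\qquad \cos\theta=|f^\dagger h| .
\]
With $\psi_0=\arcsin(1/\sqrt3)=35.26^\circ$, the triangle inequality for angles between states gives $\sin(\psi_0-\theta)\le|h_j|\le\sin(\psi_0+\theta)$ for $\theta<\psi_0$.

We call the rows $i$ and $k$ {\em linked} if $\varepsilon_{ij}=\varepsilon_{kj}=0$ for some column $j$. In that case $x^\dagger Me_j=0$ for $x=x_{ik}$, and therefore
\begin{equation}
(x^\dagger h)\,h_j^*=-x^\dagger Re_j,\qquad
|x^\dagger h|\le\kappa\,\|Rx\|,\qquad
\kappa=\max_j\frac{\sqrt{1-|h_j|^2}}{|h_j|}.
\end{equation}
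Thus each link ties a mixing angle to a mass ratio, as in eq.~(2).

The three vectors $x_{ik}$ obey $\sum xx^\dagger=\frac32(1-ff^\dagger)$. Hence $\sum|x^\dagger h|^2=\frac32\sin^2\theta$ and $\sum\|Rx\|^2\le\frac32r^2(1+\rho^2)$. Moreover each $|x^\dagger h|^2$ is at most twice the sum of the other two, because $x_{13}=x_{12}+x_{23}$. It follows that
\begin{equation}
\sin\theta\le C\,\kappa\,r\sqrt{1+\rho^2},
\end{equation}
with $C=1$ if all three pairs of rows are linked and $C=\sqrt3$ if two are.

From $|\varepsilon_{jj}|\le\frac12$ we have $M_{jj}\ge\frac17\,{\rm tr}\,M$. Thus $|h_j|^2=M_{jj}/m_3-R_{jj}>0.12$ and $\kappa<2.71$. We insert this in eq.~(8) and iterate with $\kappa\le\cot(\psi_0-\theta)$. The result is
\begin{equation}
\begin{aligned}
\theta_d&\le0.0292,&\theta_u&\le0.0056&&\text{(three links)},\\
\theta_d&\le0.0532,&\theta_u&\le0.0098&&\text{(two links)}.
\end{aligned}
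\end{equation}

\bigskip
\noindent
Next we list the patterns with $n\le4$.

For $n\le1$ two rows are equal and a mass vanishes.

For $n=2$ one has either two diagonal terms or one off--diagonal pair $\varepsilon,\varepsilon^*$. In the latter case $M/\lambda$ has trace 3, determinant $-|\varepsilon|^2$, and sum of principal $2\times2$ minors $\sigma=1-|1+\varepsilon|^2$. Then $\sigma^2/|{\rm tr}\cdot\det|\le(2+|\varepsilon|)^2/3<2.1$. The masses (4) require this ratio to exceed 16, so only the diagonal pattern remains. It has three links.

For $n=3$ either one column is unbroken, or each row and each column has exactly one broken entry. In both cases there are three links.

For $n=4$ the broken entries are, up to permutations,
\begin{equation}
\{22,33,23,32\},\qquad\{22,33,13,31\},\qquad\{13,31,23,32\}.
\end{equation}
The first pattern has three links and the second has two. The third has $x_{12}^\dagger Mx_{12}=0$, so its eigenvalues cannot all be positive.

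We also need the eigenvectors for $n=2$. Label the diagonal terms so that they are $\varepsilon_2,\varepsilon_3$, with $|\varepsilon_2|\le|\varepsilon_3|$. Then
\[
Mx_{1k}=\frac{\lambda\varepsilon_k}{\sqrt2}\,e_k,\qquad
\lambda M^{-1}=e_1e_1^\dagger+\frac2{\varepsilon_2}x_{12}x_{12}^\dagger+\frac2{\varepsilon_3}x_{13}x_{13}^\dagger .
\]
The second relation gives $\lambda/|m_1|\le1+4/|\varepsilon_2|$, so $\|Mx_{12}\|^2\le10.2\,m_1^2$.

Let $p_1,p_2,p_3$ be the moduli of the components of $x_{12}$ in the mass basis, and put $m_1^2W^2=m_2^2p_2^2+m_3^2p_3^2$. From $\|Mx_{12}\|=\sqrt2\,|x_{12}^\dagger Mx_{12}|$ one finds $p_1^2+W^2\le2(p_1^2+\rho W^2)^2$. Since $p_1\le1$ and $W^2\le10.2$, this implies $W^2\le1+(4\rho+20.4\rho^2)W^2$, i.\,e.
\begin{equation}
m_2^2p_2^2+m_3^2p_3^2\le(1.17\,m_1)^2 .
\end{equation}
Thus $x_{12}$ is the lightest eigenvector $\ell$, up to an admixture of norm at most $1.17\rho$.

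For any matrix and any $x$ such that $Mx$ is parallel to $e_3$ one has
\begin{equation}
|x^\dagger h|=\|Rx\|\,\frac{|h_3|}{\sqrt{1-|h_3|^2}} .
\end{equation}
In the present case this gives $|x_{13}^\dagger h|\le r\tan(\psi_0+0.0292)\le0.752\,r$. Together with eq.~(11) we obtain
\begin{equation}
\Big||x^\dagger\ell|-\tfrac12\Big|\le1.17\rho,\qquad|x^\dagger h|\le0.82\,r
\qquad\text{for }x=x_{13},\,x_{23}.
\end{equation}

\bigskip
\noindent
We now combine the two sectors. The normalized eigenvectors are denoted by the names of the quarks, so that $V_{cb}=c^\dagger b$ etc. Four cases arise.

\medskip
\noindent
a) {\em $M_d$ has three links and $M_u$ has at least two.} By eq.~(9), $|V_{cb}|\le\theta_d+\theta_u\le0.0390$, which is too small. In particular no diagonal breaking of both matrices can repair eq.~(2).

\medskip
\noindent
b) {\em $M_u$ has three links and $M_d$ is the second pattern in eq.~(10).} The rows 1,2 of $M_d$ are linked through column 1, and the rows 1,3 through column 2. Put $X=|f^\dagger s|$ and
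\[
v=s-f\,(f^\dagger s)=\sqrt2\,(v_2x_{12}+v_3x_{13}).
\]
Since $s^\dagger b=0$, we have $X\cos\theta_d=|v^\dagger b|$. We insert the first relation (7) for both links and use $|s_j|\le|v_j|+X/\sqrt3$:
\begin{equation}
\begin{gathered}
X\cos\theta_d\,\sin(\psi_0-\theta_d)\le r\,(F+X+\sqrt2\,\rho),\\
F=|v_2|\,|v_2-v_1|\,|v_1|+|v_3|\,|v_3-v_1|\,|v_2| .
\end{gathered}
\end{equation}
The terms $X$ and $\sqrt2\rho$ follow from the Schwarz inequality; the latter bounds the $d$--quark part of $R$.

To bound $F$ we may take $\|v\|=1$. Since $\sum v_j=0$, we have $|v_i-v_k|^2=2-3|v_j|^2$ for distinct $i,j,k$. With $q=|v_3|\le\sqrt{2/3}$ this gives
\[
F\le\frac{1-q^2}{\sqrt2}\sqrt{1-\tfrac32q^2}+\frac q{\sqrt3}.
\]
For $q^2\ge\frac12$ the right side is below $0.65$. For $q^2\le\frac12$ it is at most $(1-\frac32q^2)/\sqrt2+q/\sqrt3\le0.786$. Eq.~(14) now yields $X\le0.0324$. Hence $|V_{ts}|\le X+\theta_u\le0.0380$, contrary to eq.~(5).

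\medskip
\noindent
c) {\em $n_d=2$.} We label the basis as in eqs.~(11) and (13), applied to $M_d$. Since $\theta_u\le0.0292+0.0437$, we have $\kappa_u\le1.66$.

For $x=x_{12}$, eq.~(11) gives $|x^\dagger c|\le0.291$. A link in $M_u$ would then imply $|x^\dagger t|<0.0019$. However,
\[
|x^\dagger t|\ge0.998\,|V_{td}|-1.17\,\frac{m_d}{m_s}\sqrt{|V_{ts}|^2+\frac{m_s^2}{m_b^2}}>0.0021 .
\]
For $x=x_{13},x_{23}$ a link would imply $|x^\dagger t|<0.0065$. However, eq.~(13) gives
\[
|x^\dagger t|\ge0.826\,|V_{ts}|-0.563\,|V_{td}|-0.0159>0.008 .
\]
Thus $M_u$ has no link. Each of its columns has at least two broken entries, and $n_u+n_d\ge8$.

\medskip
\noindent
d) {\em $n_u=2$ and $n_d\le5$.} We now apply eqs.~(11) and (13) to $M_u$. Here $\theta_d\le0.0056+0.0437$ and $\kappa_d\le1.574$. For $x=x_{13},x_{23}$ we have
\[
0.497\le|x^\dagger u|\le0.503,\qquad0.864\le|x^\dagger c|\le0.868,\qquad|x^\dagger t|\le0.0032 .
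\]
Expanding $b$ and $d$ in the basis $u,c,t$, one finds $|x^\dagger b|>0.0297$ and $|x^\dagger d|>0.285$. The second bound gives $\|Rx\|\le0.959\,r$ for $M_d$, so a link would imply $|x^\dagger b|<0.0292$. Hence the third row of $M_d$ is linked to neither of the others.

If $\varepsilon^d_{13}$ or $\varepsilon^d_{23}$ vanishes, this forces the pattern $\{11,22,33,12,21\}$. Otherwise the pattern is $\{13,31,23,32\}$ together with at most one diagonal entry. To decide between these we take $x=x_{12}$, for which eq.~(11) gives
\begin{equation}
0.00333\le|x^\dagger b|\le0.00412,\qquad0.219\le|x^\dagger s|\le0.231 .
\end{equation}

In the first pattern the rows 1,2 are linked through column 3. We have $|b_3|\le\sin(\psi_0+\theta_d)\le0.617$. Since $e_3$ is orthogonal to $x$, also $|d_3|\le0.232$, and therefore $|s_3|\ge0.75$. The first relation (7) gives
\[
|x^\dagger b|\ge\frac{r\,(|x^\dagger s|\,|s_3|-\rho\,|d_3|)}{|b_3|}>0.0044,
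\]
contrary to eq.~(15).

In the second pattern, suppose first that no diagonal entry is broken. Then $(M_d)_{33}=\frac13{\rm tr}\,M_d$, i.\,e.
\[
|b_3|^2=\frac13+\frac{m_2}{m_3}\Big(\frac13-|s_3|^2\Big)+\frac{m_1}{m_3}\Big(\frac13-|d_3|^2\Big).
\]
If $|b_3|^2\ge\frac13$, both brackets have modulus at most $\frac13$. Thus in any case $|b_3|^2\le0.3402$. Since $M_d\,x$ is parallel to $e_3$, eq.~(12) gives $|x^\dagger b|<0.0033$, again contrary to eq.~(15).

A diagonal entry is therefore needed. If it is the (3,3) entry, then $x^\dagger M_d\,x=0$ and $M_d$ is not positive. The remaining choices, (2,2) and (1,1), are the two versions of eq.~(6).

\medskip
\noindent
Cases c) and d) settle all patterns with $n_u+n_d\le7$ in which one sector has two broken entries. The combination $(n_u,n_d)=(3,3)$ is excluded by a), which proves A). For positive matrices $(4,3)$ and $(3,4)$ are excluded by a) and b), which proves B).

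Note that the ansatz of ref.~(2), including the term suggested there for the first family, has reappeared as the only possibility for $M_u$.

\bigskip
\noindent
We turn to the consequences of eq.~(6). It contains nine real parameters, so the ten observables obey one relation. We derive it exactly for $m_u=0$, i.\,e.\ $\varepsilon'=0$, and add the effect of $m_u$ afterwards. With $w=(e_1+e_2)/\sqrt2$ the eigenvectors of $M_u$ are
\begin{equation}
u=x_{12},\qquad c=-\sin\psi\;w+\cos\psi\;e_3,\qquad t=\cos\psi\;w+\sin\psi\;e_3 .
\end{equation}
The angle is fixed by $(w-\sqrt2\,e_3)^\dagger M_uw=0$, which reads
\begin{equation}
\tan(\psi-\psi_0)=\frac{m_c}{m_t}\tan\psi .
\end{equation}
In the basis (16) the elements of $M_d$ are
\begin{equation}
N_{\alpha\beta}=\sum_{k=d,s,b}m_kV_{\alpha k}V^*_{\beta k},\qquad\alpha,\beta=u,c,t .
\end{equation}
Their moduli and the phase $\Omega=\arg(N_{uc}N_{ct}N_{tu})$ are observables.

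The form (6) of $M_d$ is equivalent to $(M_d)_{21}=(M_d)_{11}=(M_d)_{33}$. The first equality means $u^\dagger M_d(w-u)=0$, or
\begin{equation}
N_{uu}=\cos\psi\;N_{ut}-\sin\psi\;N_{uc}.
\end{equation}
If it holds, the trace $T=m_d+m_s+m_b$ equals $2N_{uu}+2(M_d)_{11}+(M_d)_{33}$. The second equality then becomes
\begin{equation}
\tfrac13(T-2N_{uu})=\sin^2\!\psi\;N_{tt}+\cos^2\!\psi\;N_{cc}+\sin2\psi\;{\rm Re}\,N_{ct}.
\end{equation}
Eq.~(19) describes a triangle and fixes $\arg(N_{uc}N_{tu})=\pm\chi_1$. Eq.~(20) fixes $\arg N_{ct}=\pm\chi_2$. Explicitly,
\begin{equation}
\begin{aligned}
\cos\chi_1&=\frac{\cos^2\!\psi\,|N_{ut}|^2+\sin^2\!\psi\,|N_{uc}|^2-N_{uu}^2}{\sin2\psi\,|N_{ut}|\,|N_{uc}|},\\[1mm]
\cos\chi_2&=\frac{\frac13(T-2N_{uu})-\sin^2\!\psi\;N_{tt}-\cos^2\!\psi\;N_{cc}}{\sin2\psi\,|N_{ct}|}.
\end{aligned}
\end{equation}
We arrive at the sum rule
\begin{equation}
\Omega=\pm\chi_2\pm\chi_1 .
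\end{equation}

This condition is also sufficient. If it holds, the relative phase of the $c$ and $t$ rows of $V$ can be chosen to satisfy eq.~(20), with the sign required by eq.~(22). The two sides of eq.~(19) then have equal moduli, and the phase of the $u$ row makes them equal.

The phase $\Omega$ is close to the standard CKM phase $\delta$, while $\chi_1$ and $\chi_2$ depend on $\delta$ only weakly. To lowest order
\[
|V_{cb}|\cos\chi_2\cong-\frac1{\sqrt2}\left(\frac{m_s+m_d}{2m_b}+\frac{m_c}{m_t}\right).
\]
This takes the place of eq.~(2). The mass ratios now fix only the real part of $V_{cb}$ in the basis (16), and the observed modulus requires a large imaginary part.

\bigskip
\noindent
To test eq.~(22) we insert the central values (3) and the observed phase$^{10)}$ $\delta=1.139=65.26^\circ$. Then $\psi=35.414^\circ$ and, in units of $10^{-3}m_b$,
\[
\begin{aligned}
N_{uu}&=1.8618,& N_{cc}&=19.596,& N_{tt}&=998.260,\\
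|N_{uc}|&=3.9740,& |N_{ut}|&=3.6245,& |N_{ct}|&=41.138 .
\end{aligned}
\]
One finds $\chi_1=39.07^\circ$ and $\chi_2=104.26^\circ$, so that
\begin{equation}
\chi_2-\chi_1=65.19^\circ,\qquad\Omega=65.60^\circ .
\end{equation}
The derivative of $\Omega+\chi_1-\chi_2$ with respect to $\delta$ is $0.97$. Solving for $\delta$ therefore gives $64.8^\circ$. The other solution, $\Omega=\chi_2+\chi_1$, gives $\delta\cong140^\circ$. Complex conjugation reverses the sign of $\delta$. Thus only the quadrant of the phase has to be taken from experiment.

The mass of the $u$--quark is included to first order as follows. One has $M_ux_{12}\cong m_u(x_{12}\pm w)$, where the upper sign refers to $\varepsilon'$ in the (2,2) entry. Hence $x_{12}\cong u+g_c\,c+g_t\,t$, with
\[
g_c=\mp\sin\psi\,\frac{m_u}{m_c},\qquad g_t=\pm\cos\psi\,\frac{m_u}{m_t}.
\]
In eq.~(17) $m_c$ is replaced by $m_c-m_u$, which has a negligible effect. In eqs.~(19)--(22) one must substitute
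\[
\begin{aligned}
N_{uu}&\to N_{uu}+2\,{\rm Re}\,(g_cN_{uc}+g_tN_{ut}),\\
N_{uc}&\to N_{uc}+g_c(N_{cc}-N_{uu})+g_tN_{tc},\\
N_{ut}&\to N_{ut}+g_cN_{ct}+g_t(N_{tt}-N_{uu}),\\
N_{ct}&\to N_{ct}-g_cN_{ut}-g_tN_{cu}.
\end{aligned}
\]
In the solution above, $N_{uc}$, $N_{ut}$ and $N_{ct}$ have the phases $-90.3^\circ$, $-51.3^\circ$ and $104.3^\circ$. The substitution then changes $|N_{ut}|$ by $\pm1.3\%$, $\chi_1$ by $\mp0.59^\circ$ and $\Omega$ by $\mp0.06^\circ$. Our result is
\begin{equation}
\delta=\begin{cases}
65.5^\circ\pm1.3^\circ&\text{for $\varepsilon'$ in the (2,2) entry},\\
64.2^\circ\pm1.3^\circ&\text{for $\varepsilon'$ in the (1,1) entry}.
\end{cases}
\end{equation}
The errors are propagated linearly from eq.~(3), without correlations. They are dominated by $|V_{ub}|$: an increase of $10^{-4}$ raises $\delta$ by $1.4^\circ$.

Transforming $N$ back to the basis $e_i$, we find for the first version
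\begin{equation}
\begin{gathered}
\lambda_u=0.3327\,m_t,\qquad\varepsilon=0.01662,\qquad\varepsilon'=4.38\cdot10^{-5},\\
\lambda_d=0.33866\,m_b,\qquad a=0.010995,\\
z_1=-0.04490-0.07306\,i,\qquad z_2=-0.03894-0.09342\,i .
\end{gathered}
\end{equation}
These matrices reproduce the masses (3) and give $|V_{us}|=0.225$, $|V_{cb}|=0.0419$, $|V_{ub}|=0.00370$. The bound A) is therefore attained, and no entry departs from democracy by more than about ten per cent.

\bigskip
\noindent
Before comparing with experiment we note a further regularity. The element $N_{uc}$ came out imaginary to within half a degree. This is reminiscent of the ``maximal CP violation'' of Fritzsch and Xing.$^{11)}$ If ${\rm Re}\,N_{uc}=0$ is imposed, one more parameter is removed, and eq.~(19) becomes
\begin{equation}
\cos^2\!\psi\;|N_{ut}|^2=\sin^2\!\psi\;|N_{uc}|^2+N_{uu}^2 .
\end{equation}
The masses, $|V_{us}|$ and $|V_{cb}|$ then give, for $m_u=0$, both $|V_{ub}|=(3.71\pm0.05)\cdot10^{-3}$ and $\delta=65.0^\circ\pm0.4^\circ$. Unlike eq.~(22), this condition was read off from the solution and does not follow from minimality.

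The global fit used in ref.~(10) gives $\delta=65.3^\circ\pm1.3^\circ$, in agreement with both values (24). The angles in eq.~(3) come from the same fit, so the two numbers are not fully independent. One may also compare with direct measurements of the angle $\gamma$, which equals $\delta$ to better than $0.1^\circ$. Recent combinations give $65.7^\circ\pm2.5^\circ$ for all experiments$^{12)}$ and $62.8^\circ\pm2.6^\circ$ for LHCb alone.$^{13)}$ A direct measurement of $\gamma$ to one degree, together with $|V_{ub}|$ to two per cent, would test the sum rule without recourse to such a fit.

Our count of entries refers to Hermitian matrices at the scale $M_Z$. Any mass matrix can be made Hermitian and positive by a rotation of the right--handed fields, but this changes its entries, so non--Hermitian patterns are not covered. Nor have we treated the leptons. Outside the democratic framework, textures with fewer parameters have been proposed,$^{14)}$ but their form is postulated. The pattern (6) is selected by the masses and mixing angles alone, and it then gives the observed size of CP violation. Whether some dynamics of mass generation singles out these seven entries remains open.

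\newpage
\noindent
{\bf References}
\begin{enumerate}
\item H. Harari, H. Haut and J. Weyers, Phys. Lett. \underline{78B} (1978) 459.
\item H. Fritzsch and D. Holtmannsp\"otter, Phys. Lett. \underline{B338} (1994) 290.
\item Z.Z. Xing, D. Yang and S. Zhou, Phys. Lett. \underline{B690} (2010) 304, arXiv:1004.4234.
\item H. Fritzsch, Z.Z. Xing and D. Zhang, Chin. Phys. \underline{C41} (2017) 093104, arXiv:1705.01391.
\item Y. Zhang, arXiv:2604.02607.
\item G.C. Branco, J.I. Silva-Marcos and M.N. Rebelo, Phys. Lett. \underline{B237} (1990) 446.
\item S. Fraser and M. Hyman, arXiv:2612.22874.
\item T. Teshima and T. Sakai, Prog. Theor. Phys. \underline{97} (1997) 653.
\item I.S. Sogami, K. Nishida, H. Tanaka and T. Shinohara, hep-ph/9801342.
\item S. Antusch, K. Hinze and S. Saad, Phys. Rev. \underline{D113} (2026) 095011, arXiv:2510.01312 (2024 PDG masses and 2023 UTfit mixing parameters).
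\item H. Fritzsch and Z.Z. Xing, Phys. Lett. \underline{B353} (1995) 114.
\item See A. Gilman, arXiv:2601.16787, and references therein.
\item As quoted in: BESIII and LHCb Collaborations, arXiv:2604.05712.
\item See e.\,g.\ P.F. Harrison and W.G. Scott, arXiv:2501.18508.
\end{enumerate}
\end{document}
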